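# A short proof of the Kovařík–Vugalter–Weidl inequality, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovařík, Vugalter and Weidl improved the planar Berezin–Li–Yau inequality by a boundary term of order $k^{3/2-\varepsilon(k)}$. We give a short, elementary proof of a stronger statement. The boundary term has the optimal order $k^{3/2}$, a larger constant and a lower threshold in $k$. The analysis uses only Plancherel's theorem, Bessel's inequality and a one-dimensional Poincaré inequality.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a nonempty bounded open set with area $V$ and moment of inertia $I=\min_a\int_\Omega|x-a|^2dx$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of its Dirichlet Laplacian. The inequality of Berezin [1] and Li–Yau [10] says that
$$
D_k:=\sum_{i=1}^k\lambda_i-\frac{2\pi k^2}{V}\ \ge\ 0 .
$$

### The setting

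We use the geometric data of Kovařík, Vugalter and Weidl [8]. Let $\Gamma_1,\dots,\Gamma_m\subset\partial\Omega$ be simple $C^2$ arcs. As is implicit in [8], they do not overlap: any two meet in a set of length zero. Nothing is assumed about the rest of $\partial\Omega$.

Let $L_j$ be the length of $\Gamma_j$ and $\varkappa_j$ the maximum of its absolute curvature. Cut $\Gamma_j$ into
$$
n_j=\max\{3,\lfloor 8L_j\varkappa_j/\pi\rfloor\}
$$
pieces of equal length. Call a piece *inner* if it is neither the first nor the last. For each inner piece, remove from $\partial\Omega$ the subarc formed by that piece and its two neighbours, and take the distance from the piece to what remains. Let $d_j$ be the least of these distances. This merges cases (i) and (ii) of the definition in [8]. If $d_j=0$, the thresholds below are read as $+\infty$.

### The known theorem

The main theorem of [8] states that for all $k\ge1$ and $\alpha\in[0,1]$,
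$$
D_k\ \ge\ \alpha\,c_3\,k^{3/2-\varepsilon(k)}\,V^{-3/2}\sum_{j:\,k>k_j}L_j+(1-\alpha)\frac{Vk}{32I}. \tag{1}
$$
Here
$$
\varepsilon(k)=\frac{2}{\sqrt{\log_2(2\pi k/c_1)}},\qquad
c_1=\sqrt{\tfrac{3\pi}{14}}\,10^{-11},\qquad
c_3=\frac{(2\pi)^{5/4}c_1^{1/4}}{2592\sqrt2}\approx4.6\cdot10^{-6},
$$
and
$$
k_j=\frac V{2\pi}\max\Big\{\frac9{d_j^2},\ \frac{128\varkappa_j^2}{\pi^2},\ \frac{6\varkappa_j}{d_j},\ 9\cdot2^{10}\max_l\varkappa_l^2,\ \frac{2^{64}c_1}{V},\ \frac{2^{22}6^8\varkappa_j^4V}{c_1}\Big\}.
$$
A companion theorem in [8] treats polygons, with the sides as the arcs. There $c_3$ is replaced by $4c_3$ and $k_j$ by $9V/(2\pi d_j^2)$.

### The result of this paper

**Theorem.** *For $k\ge1$, let $\mathcal J_k$ be the set of indices $j$ with $k\ge V\max\{\varkappa_j^2,(10d_j)^{-2}\}$. Then*
$$
D_k\ \ge\ \frac1{21}\Big(\frac kV\Big)^{3/2}\sum_{j\in\mathcal J_k}L_j \tag{2}
$$
*and*
$$
D_k\ \ge\ \frac{Vk}{12I}. \tag{3}
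$$

This contains both theorems of [8]. In either version, $k>k_j$ implies $j\in\mathcal J_k$, because $9/(2\pi)>1$, $64/\pi^3>1$, and the sides of a polygon have $\varkappa_j=0$. Also $k^{-\varepsilon(k)}\le1$ and $4c_3<1/21$. So $\alpha$ times (2) plus $(1-\alpha)$ times (3) gives (1) and its version for polygons.

The exponent $3/2$ in (2) is optimal. For bounded Lipschitz sets, the two-term asymptotics of Frank and Larson [2], written for eigenvalue sums, read
$$
D_k\sim\tfrac{4\sqrt\pi}{3}\,|\partial\Omega|\,(k/V)^{3/2}\qquad(k\to\infty).
$$

### Earlier work

Melas [11] obtained the first correction of the form (3), with constant $1/96$ in the plane. The constant $1/32$ is given in [8]. We include a proof of (3) so that no part of (1) rests on a citation.

Several other corrections are known:

- Weidl [14] and Geisinger, Laptev and Weidl [6] obtained corrections of the right order for the Riesz means $\sum_i(\Lambda-\lambda_i)_+^\sigma$ with $\sigma\ge3/2$. Eigenvalue sums correspond to $\sigma=1$, which [14] poses as an open problem.
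- For convex sets, Frank and Larson [2, 3] proved uniform two-term bounds that include $\sigma=1$.
- Kovařík and Weidl [9] used Hardy's inequality on a boundary layer. This gives a correction of order $k$, and their refinement reaches the exponent $5/4$ for convex planar sets.
- Further corrections, which do not involve the length of the boundary, are stated in [4, 7, 13].

To my knowledge, the only previous proof of (1) is the original one. It bounds derivatives of eigenfunctions to an order that grows with $k$ and interpolates these bounds on small squares. It also enlarges $\Omega$ to make parts of the boundary straight.

### What is new in the proof

We need none of those three steps. We start from the standard identity that writes $D_k$ as a sum of two nonnegative remainders, one from low frequencies and one from high frequencies (see [4, 9]). As in [8, 9], the low-frequency remainder measures how badly the eigenfunctions approximate plane waves near the boundary.

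The new step is to use the high-frequency remainder as well. It bounds the kinetic energy inside a boundary layer, up to a term proportional to the *area of the layer*. This makes first derivatives sufficient. The device of splitting frequencies and applying Bessel's inequality is due to Rumin [12]. Frank, Lewin, Lieb and Seiringer [5] used it in a related way for perturbations of a Fermi sea.

## 2. The layer estimate

In this section $k\ge0$ and $\Lambda>0$ are arbitrary. Let $\psi_1,\dots,\psi_k\in H^1_0(\Omega)$ be orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$, extended by zero. Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto their span. Put
$$
e_\xi(x)=e^{\mathrm i\xi\cdot x},\qquad
\hat\psi_i(\xi)=\int\psi_i\,\overline{e_\xi}\,dx,\qquad
d\mu=\frac{d\xi}{(2\pi)^2},\qquad
F=\sum_{i=1}^k|\hat\psi_i|^2 .
$$
By Plancherel's theorem the $\hat\psi_i$ are orthonormal in $L^2(d\mu)$, and $\int|\xi|^2|\hat\psi_i|^2d\mu=\lambda_i$. Moreover,
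$$
Pe_\xi=\sum_i\overline{\hat\psi_i(\xi)}\,\psi_i,\qquad
\|Pe_\xi\|_{L^2(\Omega)}^2=F(\xi),\qquad
\|e_\xi-Pe_\xi\|_{L^2(\Omega)}^2=V-F(\xi).
$$

Define
$$
A=\int(\Lambda-|\xi|^2)_+\,d\mu=\frac{\Lambda^2}{8\pi},\qquad
D=AV+\sum_{i=1}^k(\lambda_i-\Lambda).
$$
The last sum equals $\int(|\xi|^2-\Lambda)F\,d\mu$. Hence $D=D_-+D_+$, where
$$
D_-=\int(\Lambda-|\xi|^2)_+(V-F)\,d\mu\ \ge0,\qquad
D_+=\int(|\xi|^2-\Lambda)_+F\,d\mu\ \ge0. \tag{4}
$$
In Sections 3 and 4 we take
$$
\Lambda=\frac{4\pi k}{V},\qquad\text{so that}\qquad A=\frac{2\pi k^2}{V^2}\quad\text{and}\quad D=D_k. \tag{5}
$$

**Proposition.** *Let $S\subset\Omega$ be measurable and $0<\eta\le\frac12$. Suppose that*
$$
\Lambda\int_S|u|^2\le\eta^2\int_S|\nabla u|^2\qquad\text{for all }u\in H_0^1(\Omega). \tag{6}
$$
*Then*
$$
D\ \ge\ \frac{(1-2\eta)^2}{1+2\eta^2}\,A\,|S| .
$$

*Proof.* Let $T=\sum_i\int_S|\nabla\psi_i|^2$ be the kinetic energy in $S$.

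*Low frequencies.* Consider functions of $(x,\xi)$ in the space $L^2\big(S\times\mathbb R^2,\ (\Lambda-|\xi|^2)_+\,dx\,d\mu\big)$. The squared norm of $e_\xi(x)$ is $A|S|$. The squared norm of $(e_\xi-Pe_\xi)(x)$ is at most $D_-$. By orthonormality of the $\hat\psi_i$ and (6), the squared norm of $(Pe_\xi)(x)$ is at most
$$
\Lambda\int_S\int|(Pe_\xi)(x)|^2\,d\mu\,dx=\Lambda\sum_i\int_S|\psi_i|^2\le\eta^2T .
$$
The triangle inequality gives
$$
\sqrt{A|S|}\ \le\ \sqrt{D_-}+\eta\sqrt T. \tag{7}
$$

*High frequencies.* Write $\psi_i=v_i+w_i$, where $\hat v_i=\hat\psi_i\mathbf 1_{\{|\xi|^2\le2\Lambda\}}$. Then
$$
\nabla v_i(x)=\int_{|\xi|^2\le2\Lambda}\mathrm i\xi\,e_\xi(x)\,\hat\psi_i(\xi)\,d\mu .
$$
Bessel's inequality in $L^2(d\mu)$, applied to each component, gives for every $x$
$$
\sum_i|\nabla v_i(x)|^2\le\int_{|\xi|^2\le2\Lambda}|\xi|^2\,d\mu=4A. \tag{8}
$$
When $|\xi|^2>2\Lambda$ we have $|\xi|^2\le2(|\xi|^2-\Lambda)$, so
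$$
\sum_i\int_{\mathbb R^2}|\nabla w_i|^2=\int_{|\xi|^2>2\Lambda}|\xi|^2F\,d\mu\le2D_+ .
$$
The triangle inequality in $L^2(S;\mathbb C^{2k})$ gives
$$
\sqrt T\ \le\ 2\sqrt{A|S|}+\sqrt{2D_+}. \tag{9}
$$

Insert (9) into (7) and use the Cauchy–Schwarz inequality:
$$
(1-2\eta)\sqrt{A|S|}\ \le\ \sqrt{D_-}+\eta\sqrt{2D_+}\ \le\ \sqrt{(1+2\eta^2)D}.\qquad\blacksquare
$$

## 3. Proof of the boundary bound (2)

We apply the Proposition to a union of collars of width
$$
b=\tfrac1{20}\sqrt{V/k}.
$$
Fix $j\in\mathcal J_k$ and drop the index from $L_j,\varkappa_j,n_j,d_j$. The definition of $\mathcal J_k$ says that $\varkappa b\le\frac1{20}$ and $2b\le d$. Also $8L\varkappa/\pi<n+1\le\frac43n$, so $\varkappa L/n<\pi/6$.

Let $\gamma:[0,L]\to\Gamma_j$ be the arclength parametrisation and $\nu$ a continuous unit normal. The inner pieces correspond to the interval $J=(L/n,\,L-L/n)$, whose length is at least $L/3$. Put
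$$
\Phi(s,t)=\gamma(s)+t\nu(s),\qquad s\in J,\quad|t|<b .
$$
This map is $C^1$. Since $\nu'$ is parallel to $\gamma'$ and $|\nu'|\le\varkappa$,
$$
\tfrac{19}{20}\le|\det\Phi'|\le\tfrac{21}{20}. \tag{10}
$$

**Step 1: $\gamma(s)$ is the unique point of $\partial\Omega$ nearest to $\Phi(s,t)$.**

Suppose that $y\in\partial\Omega$ and $|y-\Phi(s,t)|\le|t|$. With $z=y-\gamma(s)$, this says
$$
|z|^2\le2t\,z\cdot\nu(s).
$$
In particular $|z|\le2|t|<d$. By the definition of $d$, it follows that $y=\gamma(s+h)$ with $|h|\le2L/n$. Taylor's formula gives
$$
z=h\gamma'(s)+r,\qquad |r|\le\tfrac12\varkappa h^2\le\tfrac\pi6|h|\le\tfrac23|h| .
$$
Therefore
$$
\tfrac19h^2\le|z|^2\le2t\,r\cdot\nu(s)\le b\varkappa h^2\le\tfrac1{20}h^2 .
$$
So $h=0$ and $y=\gamma(s)$.

**Step 2: the collars.**

By Step 1, $\Phi$ is injective, and $\Phi(s,t)\notin\partial\Omega$ for $t\ne0$. By (10), the image of $\Phi$ is open. It contains points of $\partial\Omega$, so it contains a point $\Phi(s,t)\in\Omega$, necessarily with $t\ne0$. Replacing $\nu$ by $-\nu$ if needed, we may assume $t>0$. The connected set
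$$
S_j=\Phi\big(J\times(0,b)\big)
$$
then meets $\Omega$ and misses $\partial\Omega$. Hence $S_j\subset\Omega$.

By Step 1 again, a point of $S_j\cap S_l$ has its nearest boundary point in $\Gamma_j\cap\Gamma_l$. For $l\ne j$ that set has length zero, so $|S_j\cap S_l|=0$. By (10), the union $S=\bigcup_{j\in\mathcal J_k}S_j$ therefore satisfies
$$
|S|\ \ge\ \frac{19}{20}\cdot\frac b3\sum_{j\in\mathcal J_k}L_j. \tag{11}
$$

**Step 3: the Poincaré inequality.**

Let $u\in C_c^\infty(\Omega)$. Since $u(\gamma(s))=0$, the Cauchy–Schwarz inequality gives
$$
|u(\Phi(s,t))|^2\le t\int_0^b|\nabla u(\Phi(s,t'))|^2\,dt'\qquad(0<t<b).
$$
Integrate in $s$ and $t$, change variables using (10), and sum over $j$:
$$
\int_S|u|^2\le\frac{21}{19}\cdot\frac{b^2}2\int_S|\nabla u|^2 .
$$
By density this holds for all $u\in H_0^1(\Omega)$.

With $\Lambda$ as in (5) we have $\Lambda b^2=\pi/100$. Since $21\pi/3800<(2/15)^2$, condition (6) holds with $\eta=2/15$. For this value,
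$$
\frac{(1-2\eta)^2}{1+2\eta^2}=\frac{121}{233}>\frac12 .
$$
The Proposition, (5) and (11) now give
$$
D_k\ \ge\ \frac{\pi k^2}{V^2}\,|S|\ \ge\ \frac{19\pi}{1200}\Big(\frac kV\Big)^{3/2}\sum_{j\in\mathcal J_k}L_j .
$$
As $19\pi/1200>1/21$, this proves (2). $\blacksquare$

## 4. Proof of the inertia bound (3)

The idea is Melas's [11]: $F$ is Lipschitz, so it cannot jump from $V$ to $0$. Identity (4) lets us use this without rearrangement.

Choose the origin so that $I=\int_\Omega|x|^2dx$. We have
$$
2F(\xi)-V=\langle(2P-1)e_\xi,e_\xi\rangle_{L^2(\Omega)},\qquad\|2P-1\|=1 .
$$
In $L^2(\Omega)$, the function $e_\xi$ has norm $\sqrt V$, and its derivative with respect to $\xi$ in any unit direction has norm at most $\sqrt I$. Hence $|\nabla F|\le\sqrt{VI}$.

With $\Lambda$ as in (5), put $R=\sqrt\Lambda$ and $\tau=\frac12\sqrt{V/I}$. A disc has the least moment of inertia for its area, so $I\ge V^2/(2\pi)$. Thus $\tau^2\le\pi/(2V)\le R^2/8$, and in particular $\tau<\frac38R$.

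For a unit vector $\omega$ and $0\le t\le\tau$, the Lipschitz bound gives
$$
\big[V-F((R-t)\omega)\big]+F((R+t)\omega)\ \ge\ V-2t\sqrt{VI}=V(1-t/\tau).
$$
Both terms on the left are nonnegative. In polar coordinates they enter (4) with the weight $\rho\,|\rho^2-R^2|$, at the radii $\rho=R-t$ and $\rho=R+t$. Both weights are at least
$$
t(R-t)(2R-t)\ \ge\ \tfrac58\cdot\tfrac{13}8\,tR^2\ \ge\ t\Lambda .
$$
Therefore
$$
D_k\ \ge\ \frac{\Lambda V}{2\pi}\int_0^\tau t\Big(1-\frac t\tau\Big)dt=2k\cdot\frac{\tau^2}6=\frac{Vk}{12I}.\qquad\blacksquare
$$

This completes the proof of the Theorem, and with it the proof of (1).

## 5. A by-product for arbitrary open sets

This section is not needed for the Theorem. It records what the same argument gives in any dimension and without any boundary regularity.

**Corollary.** *Let $\Omega\subset\mathbb R^N$ be open with finite volume $V$. Let $\Lambda>0$ and let $\omega$ be a unit vector. Put*
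$$
b=(8N2^{N/2}\Lambda)^{-1/2},\qquad S=\{x\in\Omega:\ x+t\omega\notin\Omega\text{ for some }|t|\le b\}.
$$
*Then*
$$
\sum_i(\Lambda-\lambda_i)_+\ \le\ \Big(V-\frac{|S|}2\Big)\int_{\mathbb R^N}(\Lambda-|\xi|^2)_+\,\frac{d\xi}{(2\pi)^N}.
$$

*Proof.* Repeat Section 2 with $d\mu=d\xi/(2\pi)^N$ and $A=\int(\Lambda-|\xi|^2)_+\,d\mu$. Let $k$ be the number of eigenvalues below $\Lambda$, so that $D=AV-\sum_i(\Lambda-\lambda_i)_+$. The only change is that the integral in (8) equals $C^2A$, where $C^2=N2^{N/2}$. So (6), with $\eta\le1/C$, implies
$$
D\ge\frac{(1-C\eta)^2}{1+2\eta^2}\,A|S| .
$$

The set $S$ is closed in $\Omega$, hence measurable. On each line parallel to $\omega$ it is, up to countably many points, a disjoint union of intervals of length at most $b$, each with an endpoint outside $\Omega$. The one-dimensional estimate in Step 3 and Fubini's theorem give (6) with $\eta^2=\Lambda b^2/2$. Thus $\eta=1/(4C)\le\frac14$, and
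$$
D\ge\frac{9/16}{9/8}\,A|S|=\tfrac12A|S|.\qquad\blacksquare
$$

Following [14], let $d_\Lambda(\Omega)$ be the integral, over all lines parallel to $\omega$, of the number of components of $\Omega$ on that line that are longer than $\pi\Lambda^{-1/2}$. Since $2b<\pi\Lambda^{-1/2}$, we have $|S|\ge2b\,d_\Lambda(\Omega)$. The Corollary therefore improves Berezin's bound by at least
$$
c_N\,d_\Lambda(\Omega)\,\Lambda^{1+(N-1)/2},
$$
with $c_N>0$ depending only on $N$. This is a correction of the order of the second Weyl term at $\sigma=1$, as asked for in [14]. Unlike the bound of [14] for $\sigma\ge3/2$, it keeps the full volume $V$ in the leading term.
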